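\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\F}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\gl}{g_N^{\rm lin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Sampling recovery for intersections of Lipschitz classes\\ with arbitrary majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bounded continuous functions on $\Td$ whose moduli of smoothness in finitely many metrics $L_{p_i}$ have prescribed majorants. We find the exact orders of the linear and of the nonlinear sampling numbers of these classes in every $L_u$, $1\le u\le\infty$. No assumption is made on the majorants, and the constants do not depend on them. The two orders are the values of two extremal problems for non-negative sequences. We obtain a closed formula for general majorants when $u\le\min p_i$, and the explicit rates, with all logarithmic factors, for power majorants and all $u$. Linear algorithms are always of optimal order unless $\min p_i<u<\max p_i$. For each $u$ in that interval they can lose a power of the number of samples.
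\end{abstract}

\section{Introduction}

The accuracy with which the functions of a class $\F\subset C(\Td)$ can be reconstructed from $N$ values is measured by the sampling numbers
\[
g_N(\F,L_u)=\inf_{x_1,\dots,x_N\in\Td}\ \inf_{\Phi:\mathbb C^N\to L_u}\ \sup_{f\in\F}
\|f-\Phi(f(x_1),\dots,f(x_N))\|_u .
\]
Restricting the infimum to linear maps $\Phi$ gives $\gl(\F,L_u)$. For the unit ball of a Besov space $B^s_{p,\theta}$ with $s>d/p$, both numbers have the order $N^{-s/d+(1/p-1/u)_+}$; see \cite{NT,V}. Recovery at the limiting smoothness is studied in \cite{BSU}, in the setting of mixed smoothness. For widths of intersections of smoothness classes we refer to \cite{Va}.

Kolomoitsev \cite{Ko} recently considered the class $\F^{\alpha,\beta}_{p,q}$ of continuous functions with
\[
\|f\|_\infty\le1,\qquad \omega_r(f,t)_p\le t^\alpha,\qquad \omega_s(f,t)_q\le t^\beta,
\]
where $1\le p<q\le\infty$, $\alpha<r$ and $\beta<s$. His main result \cite[Theorem 6.1]{Ko} concerns the target metric $L_p$ and the range $d/q\le\beta<\alpha\le d/p$. It states that both sampling numbers have the order $1$ if $\beta=d/q$, the order $N^{-1/p}\log N$ if $\beta>d/q$ and $\alpha=d/p$, and otherwise the order
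\begin{equation}\label{eq:rho}
N^{-\rho/d},\qquad \rho=\frac{\beta d/p-\alpha d/q}{\beta-\alpha+d/p-d/q}.
\end{equation}

We remove the restrictions on the target metric, on the number of conditions, and on the form of the majorants. Let $\mathcal I$ be a finite non-empty set. For $i\in\mathcal I$, let $1\le p_i\le\infty$ and $r_i\in\mathbb N$, and let $\phi_i:(0,1]\to[0,\infty)$ be any function. Put
\begin{equation}\label{eq:class}
\F=\{f\in C(\Td):\ \|f\|_\infty\le1,\ \ \omega_{r_i}(f,t)_{p_i}\le\phi_i(t),\ \ 0<t\le1,\ i\in\mathcal I\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, gives for every $1\le u\le\infty$
\[
g_N(\F,L_u)\asymp D,\qquad \gl(\F,L_u)\asymp\min_{0\le k\le J}(A_k+B_k),\qquad 2^{Jd}\asymp N.
\]
Here $D$, $A_k$ and $B_k$ are the values of extremal problems for non-negative sequences, which are stated in Section~\ref{sec:lists} and involve neither functions nor nodes. We do not claim a closed form for these values in full generality, but we draw three explicit conclusions.

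The first concerns $u\le\min p_i$, which includes the metric of \cite{Ko}. Suppose, for example, that the $p_i$ are finite and $r_i\ne d/p_i$, and normalize the majorants so that $\phi_i(t)$ is non-decreasing and $\phi_i(t)t^{-r_i}$ is non-increasing. Then Theorem~\ref{thm:weak} gives
\[
g_N(\F,L_u)\asymp\gl(\F,L_u)\asymp
\min\Big\{1,\ \sum_{j\ge J}\min_i 2^{(j-J)d/p_i}\phi_i(2^{-j})\Big\}.
\]

Second, Theorem~\ref{thm:power} gives the rates for all power majorants $t^{\alpha_i}$, $0\le\alpha_i<r_i$, in all metrics. For $\F^{\alpha,\beta}_{p,q}$ with $d/q<\beta<\alpha<d/p$ and $v=d/\rho$, they are
\begin{equation}\label{eq:table}
g_N\asymp\gl\asymp
\begin{cases}
N^{-1/v},&1\le u<v,\\
N^{-1/v}(\log N)^{1/v},&u=v,\\
N^{-((1-\theta)\alpha+\theta\beta)/d},&v<u\le q,\quad \frac1u=\frac{1-\theta}p+\frac\theta q,\\
N^{-\beta/d+1/q-1/u},&q\le u\le\infty .
\end{cases}
\end{equation}
Thus \eqref{eq:rho} is the case $u=p$ of the first line.

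Third, the equivalence $g_N\asymp\gl$ has an exact range of validity. By Theorem~\ref{thm:gap}, it holds for all orders and majorants if and only if $u\notin(\min p_i,\max p_i)$. Gaps between linear and nonlinear sampling numbers are known for mixed smoothness \cite{JUV}. Here a polynomial gap occurs for an isotropic class. The reason is that the fine scales of $f$ act on the samples as noise, and the effect resembles the suboptimality of linear estimators in nonparametric regression \cite{DJ}.

The upper estimates rest on rearrangements. Lemma~\ref{lem:column} associates with a function one sequence that describes its rearrangement and is controlled by all its moduli at once. It is modelled on Kolyada's inequality for first-order moduli \cite{K} and is related to Netrusov's work on higher-order moduli for $1<p<\infty$ \cite{Ne}. The lower estimates use the multilevel localized functions of \cite[Section 4]{Ko}. There they are subtracted from a constant. For general $u$ we subtract them from a non-constant profile, placed where the nodes are sparse at all scales. Linear algorithms need a separate argument, in which we locate the finest scale that the algorithm reproduces.

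Section~2 fixes the notation and states the extremal problems. Sections~3 and~4 pass from functions to sequences and back. Section~5 treats the sampling operators, and Section~6 contains the main theorem and its consequences.

\section{Preliminaries}

We identify $\Td$ with $[0,1)^d$, use the maximum norm, and write $Q(z,t)=\{x:|x-z|<t\}$. The measure of a set is $|\cdot|$ and its cardinality is $\#$. As usual, $\omega_r(f,t)_p=\sup_{|h|\le t}\|\Delta_h^rf\|_p$. Unless stated otherwise, $C$ and the constants in $\lesssim$ and $\asymp$ depend only on $d$, $u$ and the pairs $(p_i,r_i)$. Let $R=\max r_i$. For $N\ge R^d$, the integer $J\ge0$ is defined by
\[
(R2^J)^d\le N<(R2^{J+1})^d .
\]

\subsection{Rearrangements and piecewise polynomials}

Let $g^*(t)=\inf\{\lambda\ge0:|\{|g|>\lambda\}|\le t\}$ and $g^{**}(t)=t^{-1}\int_0^tg^*$. We have $(g+h)^*(s+t)\le g^*(s)+h^*(t)$, and Hardy's inequality gives $\|g^{**}\|_p\lesssim\|g\|_p$ for $p>1$.

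Let $\mathcal D_j$ be the set of half-open dyadic cubes of side $2^{-j}$ in $[0,1)^d$. Let $\mathcal S_j$ consist of the functions that are, on each such cube, polynomials of degree less than $R$ in each variable. The $L_2$-orthogonal projection $P_j$ onto $\mathcal S_j$ satisfies
\begin{equation}\label{eq:proj}
\|P_jg\|_{L_\infty(Q)}\lesssim|Q|^{-1}\int_Q|g|,\qquad Q\in\mathcal D_j .
\end{equation}
We use the following known facts, where $1\le p\le\infty$ and $1\le r\le R$.
\begin{itemize}
\item[(a)] For $f\in C(\Td)$ and $0<t\le1$,
\[
\omega_r(f,t)_p\asymp\inf_{h\in C^\infty(\Td)}\big(\|f-h\|_p+t^r\|\nabla^rh\|_p\big);
\]
see \cite{JS}. For a function on $[0,1]^d$, the same infimum over $h\in C^\infty([0,1]^d)$ is denoted by $K_r(f,t)_p$.
\item[(b)] If $S\in\mathcal S_j$, then $\|S\|_\infty\lesssim S^*(2^{-jd-1})$. This follows from the Remez inequality \cite{BG} on a cube where $|S|$ is largest.
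\item[(c)] If $h$ is smooth on a closed cube $Q$, there is a polynomial $\pi$ of total degree less than $r$ with
\[
|h(x)-\pi(x)|\lesssim\int_Q|x-y|^{r-d}|\nabla^rh(y)|\,dy,\qquad x\in Q.
\]
On the unit cube, also $\|h-\pi\|_{W^r_p}\lesssim\|\nabla^rh\|_p$; see \cite[Ch.~4]{BS}.
\item[(d)] On the unit cube, $\|h\|_\infty\lesssim\|h\|_{W^d_1}$. For $r<d$ we have the Sobolev--Lorentz inequality $\int_0^1t^{-r/d}h^*(t)\,dt\lesssim\|h\|_{W_1^r}$; see \cite{Po,KP}.
\end{itemize}
We also need the discrete Hardy inequality
\begin{equation}\label{eq:hardy}
\sum_{j\ge0}2^{-jd}(c_0+\dots+c_j)^p\lesssim\sum_{j\ge0}2^{-jd}c_j^p,\qquad c_j\ge0,\quad 1\le p<\infty .
\end{equation}

\subsection{Extremal problems for sequences}\label{sec:lists}

A \emph{column} is a non-negative sequence $a=(a_j)_{j\ge0}$ of finite \emph{height} $|a|=\sum_ja_j$. It \emph{starts at} $k$ if $a_j=0$ for $j<k$. It represents a stack of concentric bumps with amplitudes $a_j$ and widths $2^{-j}$. For finite $p$ and $u$, put
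\[
[a]_{p,r}(t)=\Big(\sum_j2^{-jd}\big(\min\{1,2^jt\}^ra_j\big)^p\Big)^{1/p},\qquad
\|a\|_u=\Big(\sum_j2^{-jd}a_j^u\Big)^{1/u},
\]
and let
\[
[a]_{\infty,r}(t)=\max_{2^jt\le1}(2^jt)^ra_j+\sum_{2^jt>1}a_j,\qquad \|a\|_\infty=|a| .
\]
For a finite list $\ba=(a^m)_m$ of columns, $[\ba]_{p,r}(t)$ is the $\ell_p$-norm of the numbers $[a^m]_{p,r}(t)$, and $\|\ba\|_u$ is the $\ell_u$-norm of the numbers $\|a^m\|_u$. The vector $\ba_j=(a_j^m)_m$ is the $j$th \emph{row}. The list is \emph{admissible} if
\[
|a^m|\le1\ \text{ for all }m,\qquad [\ba]_{p_i,r_i}(t)\le\phi_i(t)\ \text{ for all }i\in\mathcal I,\ 0<t\le1 .
\]
It is \emph{$C$-admissible} if $\ba/C$ is admissible.

Admissibility is preserved by decreasing entries and by deleting columns. By convexity, it is also preserved if each column of a group is replaced by the mean of that group. Repeating each column of an admissible list at most $M$ times gives an $M$-admissible list. Taking $t=2^{-j}$ shows that an admissible list satisfies
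\begin{equation}\label{eq:row}
\|\ba_j\|_{\ell_{p_i}}\le2^{jd/p_i}\phi_i(2^{-j}).
\end{equation}

For $0\le k\le J$ we define the following quantities.
\begin{itemize}
\item $A_k$ is the supremum of $\|\ba\|_u$ over admissible lists of at most $2^{kd}$ columns starting at $k$.
\item $B_k$ is the supremum of $\big(2^{-kd}\sum_m|a^m|^u\big)^{1/u}$ over lists of $2^{kd}$ columns starting at $J$ that are admissible after each column is repeated $2^{(J-k)d}$ times. For $u=\infty$ the expression means $\max_m|a^m|$.
\item $D$ is the supremum of $\|a\|_u$ over \emph{feasible} columns. A column $a$ is feasible if $a'=(0,a_1,a_2,\dots)$ is admissible and there are columns $c^0,\dots,c^J$ starting at $J$ such that $|c^l|=a_0+\dots+a_l$ and the list containing $2^{(J-l)d}$ copies of each $c^l$ is admissible.
\end{itemize}
Thus $A_k$ measures what is lost by discarding the scales below $2^{-k}$, and $B_k$ measures the noise that survives averaging at scale $2^{-k}$. The number $D$ is the size of the largest profile that can be hidden by this noise. Note that $B_0$ does not depend on $u$.

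\begin{lemma}\label{lem:simple}
We have $A_J\le B_J$, $B_0\le2D$, and $B_k\le2^dB_{k-1}$ for $1\le k\le J$. If $u=\infty$, then $B_J\le D$.
\end{lemma}

\begin{proof}
A column starting at $J$ has $\|a\|_u\le2^{-Jd/u}|a|$, which gives the first inequality. If $c$ competes in $B_0$, then $(|c|/2,0,0,\dots)$ is feasible with $c^l=c/2$. For the third inequality, keep the $2^{(k-1)d}$ highest columns and divide them by $2^d$. Finally, an admissible column $a$ starting at $J$ is feasible: take $c^l=0$ for $l<J$, and let $c^J$ retain only the entry $a_J$.
\end{proof}

\section{Rearrangement estimates in several metrics}

Put $t_j=2^{-d-2}2^{-jd}$. In the next lemma it is essential that the column does not depend on $p$, $r$ or $t$, and that \eqref{eq:profile} is two-sided.

\begin{lemma}\label{lem:column}
For every $g\in C([0,1]^d)$ there is a column $a$ such that
\begin{equation}\label{eq:profile}
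a_0+\dots+a_j\asymp g^*(t_j),\qquad j\ge0,
\end{equation}
and, for all $1\le p\le\infty$, $1\le r\le R$ and $0<t\le1$,
\begin{equation}\label{eq:dom}
[a']_{p,r}(t)\lesssim K_r(g,t)_p .
\end{equation}
Moreover, $|a|\asymp\|g\|_\infty$ and $\|g\|_u\lesssim\|a\|_u$ for $1\le u\le\infty$.
\end{lemma}

\begin{proof}
We first construct $a$. Let $e_j=\min_{S\in\mathcal S_j}(g-S)^*(t_j)$, attained at $S_j$. The minimum exists because the functional is continuous and, by (b), coercive. Since $t_j+t_{j-1}\le2^{-jd-1}$, fact (b) gives
\begin{equation}\label{eq:near}
\|S_j-S\|_\infty+e_j\lesssim(g-S)^*(t_j)\quad(S\in\mathcal S_j),\qquad
\|S_j-S_{j-1}\|_\infty\lesssim e_j+e_{j-1}.
\end{equation}
Put
\[
s_j=\|S_j\|_\infty+e_j,\qquad b_j=\min\Big\{\|g\|_\infty,\ \max_{l\le j}s_l\Big\},\qquad
\tilde a_0=b_0,\quad \tilde a_j=b_j-b_{j-1}.
\]
By \eqref{eq:near} with $S=0$, we have $g^*(t_j)\le b_j\lesssim g^*(t_j)$. Further, \eqref{eq:near} yields, for $j\ge1$, $k\ge0$, $\pi\in\mathcal S_0$ and $S\in\mathcal S_k$,
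\begin{align}
\tilde a_j&\le(s_j-s_{j-1})_+\lesssim e_j+e_{j-1},\label{eq:one}\\
\tilde a_1+\dots+\tilde a_j&\le\max_{l\le j}(s_l-s_0)\lesssim(g-\pi)^*(t_j),\label{eq:two}\\
\sum_{j>k}\tilde a_j&\le\|g\|_\infty-b_k\le\|g-S_k\|_\infty\lesssim\|g-S\|_\infty .\label{eq:three}
\end{align}
Let $a_0=\tilde a_0$. For $j\ge1$, let $a_j=\tilde a_j$ if $2^{j/2}\tilde a_j=\max_{1\le l\le j}2^{l/2}\tilde a_l$, and let $a_j=0$ otherwise. For each $j$ there is $l\le j$ with $\tilde a_j\le2^{(l-j)/2}a_l$. Hence $a_0+\dots+a_j\asymp b_j$, which is \eqref{eq:profile}. The last assertions of the lemma follow from \eqref{eq:profile} and \eqref{eq:hardy}.

To prove \eqref{eq:dom}, let $2^{-k-1}<t\le2^{-k}$, let $h$ be smooth, and put
\[
G=|\nabla^rh|,\qquad \mathcal K=\|g-h\|_p+2^{-kr}\|G\|_p .
\]
Applying (c) on each cube of $\mathcal D_j$, we get $\pi_j\in\mathcal S_j$ such that $|h-\pi_j|$ is dominated by the convolution of $G$, extended by zero, with a kernel of $L_1$-norm $O(2^{-jr})$. Therefore
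\begin{equation}\label{eq:pij}
(h-\pi_j)^*\lesssim2^{-jr}G^{**},\qquad \|g-\pi_j\|_p\lesssim2^{(k-j)r}\mathcal K\quad(j\le k).
\end{equation}
For $j\ge k$ we have $e_j\le(g-\pi_k)^*(t_j)$. If $p<\infty$, then \eqref{eq:one} gives
\[
\sum_{j>k}2^{-jd}a_j^p\lesssim\|g-\pi_k\|_p^p\lesssim\mathcal K^p .
\]
If $p=\infty$, then \eqref{eq:three} gives $\sum_{j>k}a_j\lesssim\mathcal K$. It remains to show that
\begin{equation}\label{eq:head}
\big\|(2^{j(r-d/p)}a_j)_{1\le j\le k}\big\|_{\ell_p}\lesssim2^{kr}\mathcal K .
\end{equation}

If $p>1$, then $e_j\le(g-h)^*(t_j/2)+(h-\pi_j)^*(t_j/2)$, and so
\[
2^{j(r-d/p)}e_j\lesssim2^{jr}\|g-h\|_p+2^{-jd/p}G^{**}(t_j/2).
\]
Now \eqref{eq:head} follows from \eqref{eq:one} and Hardy's inequality.

If $p=1$ and $r>d$, each term in \eqref{eq:head} is $O(2^{kr}\mathcal K)$ by \eqref{eq:one} and \eqref{eq:pij}. The non-zero terms increase geometrically by the definition of $a$, so their sum obeys the same bound.

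If $p=1$ and $r\le d$, choose $\pi$ by (c) with $\|h-\pi\|_{W_1^r}\lesssim\|G\|_1$. By \eqref{eq:two},
\[
a_1+\dots+a_j\lesssim2^{jd}\|g-h\|_1+(h-\pi)^*(t_j/2).
\]
For $r=d$, take $j=k$ and use the first inequality in (d). For $r<d$, use this bound for each $a_j$, multiply by $2^{j(r-d)}$, sum, and apply the second inequality in (d).
\end{proof}

\begin{lemma}\label{lem:local}
For $f\in\F$ and $k\ge0$ there is a $C$-admissible list $(a^Q)_{Q\in\mathcal D_k}$ of columns starting at $k$ such that
\[
\|f-P_kf\|_{L_u(Q)}\lesssim\|a^Q\|_u,\qquad Q\in\mathcal D_k,\quad1\le u\le\infty .
\]
\end{lemma}

\begin{proof}
Let $\tilde f$ be the restriction of $f$ to $\overline Q$, rescaled to the unit cube. Apply Lemma~\ref{lem:column} to $g=\tilde f-P_0\tilde f$, and put $a^Q_{k+j}=a_j$. The stated inequality and the bound $|a^Q|\lesssim1$ follow at once.

Let $(p,r)=(p_i,r_i)$ and $0<\tau\le1$. By (c), some polynomial $\pi$ of total degree less than $r$ satisfies
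\[
\|\tilde f-\pi\|_p\lesssim K_r(\tilde f,1)_p\le\tau^{-r}K_r(\tilde f,\tau)_p .
\]
Since $P_0\pi=\pi$, both $\|g\|_p$ and $\|\nabla^rP_0\tilde f\|_p$ are $O(\|\tilde f-\pi\|_p)$. Also $a_0\lesssim\|g\|_p$. Thus
\[
[a]_{p,r}(\tau)\lesssim\tau^ra_0+K_r(g,\tau)_p\lesssim K_r(\tilde f,\tau)_p .
\]
Scaling back, we obtain for $t\le2^{-k}$ and every $h\in C^\infty(\Td)$
\[
[a^Q]_{p,r}(t)\lesssim\|f-h\|_{L_p(Q)}+t^r\|\nabla^rh\|_{L_p(Q)} .
\]
This remains true for $t\ge2^{-k}$, where the left side is constant. Take the $\ell_p$-norm over $Q$ and apply (a).
\end{proof}

\section{Localized functions}

Fix $\kappa=10^{-3}/R$. For a finite set $Y\subset\Td$ and $j\ge-1$, let
\[
U_{j,Y}=\{x:\dist(x,Y)<2\kappa2^{-j}\}.
\]
As in \cite[Lemma 4.1]{Ko}, we mollify the indicator of the $\frac32\kappa2^{-j}$-neighbourhood of $Y$, using a fixed non-negative kernel scaled to have support in $Q(0,\kappa2^{-j-1})$. The resulting function $H_{j,Y}$ takes values in $[0,1]$, equals $1$ where $\dist(x,Y)\le\kappa2^{-j}$, and vanishes outside $U_{j,Y}$. It satisfies $|\partial^\nu H_{j,Y}|\lesssim2^{j|\nu|}$ for derivatives of order $|\nu|\le R$. We write $\psi_{j,z}=H_{j,\{z\}}$ and set $H_{j,\emptyset}=0$.

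\begin{lemma}\label{lem:build}
Let $\zeta_m$ be finitely many smooth functions whose supports have bounded overlap, with $\|\partial^\nu\zeta_m\|_\infty\lesssim2^{k|\nu|}$ for $|\nu|\le R$. Let $Y_m$ be finite sets and let $a^m$ be columns starting at $k$. Suppose that the list $\ba$ containing $\#Y_m$ copies of each $a^m$ is $C$-admissible. Then, for any signs $\eps_j^m=\pm1$,
\[
F=\sum_m\zeta_m\sum_j\eps_j^ma_j^mH_{j,Y_m}
\]
belongs to $C'\F$, and $\|F\|_u\lesssim\|\ba\|_u$.
\end{lemma}

\begin{proof}
The series converges uniformly, and $\|F\|_\infty\lesssim\|\ba\|_\infty\lesssim1$. The sets $U_{j,Y}$ decrease in $j$ and have measure at most $\#Y\,2^{-jd}$. By \eqref{eq:hardy},
\begin{equation}\label{eq:stack}
\Big\|\sum_jc_j\mathbf 1_{U_{j,Y}}\Big\|_p^p\lesssim\#Y\sum_j2^{-jd}c_j^p,\qquad c_j\ge0,\quad p<\infty .
\end{equation}
Together with the bounded overlap, this gives the estimate for $\|F\|_u$.

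Let $F=F_1+F_2$, where $F_1$ contains the terms with $2^jt\le1$. We claim that
\[
\omega_r(F,t)_p\lesssim t^r\|\nabla^rF_1\|_p+\|F_2\|_p\lesssim[\ba]_{p,r}(t).
\]
For $p<\infty$ this follows from \eqref{eq:stack}, since $|\nabla^r(\zeta_mH_{j,Y_m})|\lesssim2^{jr}$ for $j\ge k$.

For $p=\infty$ the bound for $F_2$ is immediate. At a given point and for a given $m$, at most one $H_{j,Y_m}$ has a non-zero derivative of positive order. The terms of $\nabla^rF_1$ in which all derivatives fall on $\zeta_m$ contribute at most a constant times
\[
2^{kr}\sum_{j\ge k,\ 2^jt\le1}a_j^m\lesssim\max_{2^jt\le1}2^{jr}a_j^m .
\]
This proves the claim, and hence the lemma.
\end{proof}

\section{Sampling operators}

Let $X_J$ be the uniform grid of mesh $(R2^J)^{-1}$. It has at most $N$ points, and each cube of $\mathcal D_J$ contains $R^d$ of them. Let $I_Jf\in\mathcal S_J$ interpolate $f$ on $X_J$. We use the linear sampling operators $P_kI_J$, $0\le k\le J$.

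\begin{proposition}\label{prop:op}
For $f\in\F$ there is a $C$-admissible list $(a^Q)_{Q\in\mathcal D_J}$ of columns starting at $J$ such that
\begin{equation}\label{eq:interp}
|f-I_Jf|\le|a^Q|\quad\text{on }Q .
\end{equation}
Moreover, $\|f-P_kI_Jf\|_u\lesssim A_k+B_k$ for $0\le k\le J$.
\end{proposition}

\begin{proof}
The operator $I_J$ reproduces $\mathcal S_J$ and is uniformly bounded in the supremum norm on each cube. So \eqref{eq:interp} follows from Lemma~\ref{lem:local} with $u=\infty$. Next,
\[
f-P_kI_Jf=(f-P_kf)+P_k(f-I_Jf).
\]
The first term has norm $O(A_k)$ by Lemma~\ref{lem:local}. By \eqref{eq:proj}, on a cube of $\mathcal D_k$ the second term is bounded by a constant times the height of the mean of the $2^{(J-k)d}$ columns $a^Q$ belonging to that cube. Since averaging preserves admissibility, this term has norm $O(B_k)$.
\end{proof}

\section{Sampling numbers and optimal recovery}

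From now on, $g_N=g_N(\F,L_u)$ and $\gl=\gl(\F,L_u)$. The class $\F$ is convex and symmetric. Hence the least worst-case error of an algorithm with node set $X$ lies between
\begin{equation}\label{eq:radius}
\sup\{\|f\|_u:\ f\in\F,\ f|_X=0\}
\end{equation}
and twice this number. For the lower bound, compare $f$ with $-f$. For the upper bound, output any element of $\F$ that fits the data.

\begin{theorem}\label{thm:main}
Let $\F$ be any class of the form \eqref{eq:class}, let $1\le u\le\infty$, and let $N\ge R^d$. Then
\[
\text{\rm(i)}\quad g_N\asymp D,\qquad\qquad
\text{\rm(ii)}\quad \gl\asymp\min_{0\le k\le J}(A_k+B_k),
\]
with constants independent of $N$ and of the majorants. Both orders are attained on the grid $X_J$, the second by one of the operators $P_kI_J$.
\end{theorem}

\begin{proof}
\textit{Upper bound in} (i).
Let $f\in\F$ vanish on $X_J$, and let $a$ be its column from Lemma~\ref{lem:column}. By (a), $a'$ is $C$-admissible. Also $\|f\|_u\lesssim\|a\|_u$. It suffices to show that $a/C$ is feasible.

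Number the columns in \eqref{eq:interp} so that $|a^1|\ge|a^2|\ge\cdots$. Since $I_Jf=0$, we have $f^*(t)\le|a^m|$ for $t\ge(m-1)2^{-Jd}$. For $0\le l\le J$, put
\[
m_l=\lceil2^{Jd}t_l\rceil\asymp2^{(J-l)d},\qquad \Gamma_l=\{m:\ m_l/2<m\le m_l\}.
\]
By \eqref{eq:profile}, $a_0+\dots+a_l\lesssim|a^m|$ for all $m\in\Gamma_l$. Thus a bounded multiple $c^l$ of the mean of the columns $a^m$, $m\in\Gamma_l$, has height $a_0+\dots+a_l$. Each $m$ belongs to a bounded number of the sets $\Gamma_l$, and $\#\Gamma_l\asymp2^{(J-l)d}$. Therefore the list containing $2^{(J-l)d}$ copies of each $c^l$ is $C$-admissible, as required.

\smallskip
\textit{Lower bound in} (i).
Let $\#X\le N$. By the weak type inequality for the Hardy--Littlewood maximal function of the counting measure on $X$, there is $z\in\Td$ with
\begin{equation}\label{eq:sparse}
\#(X\cap Q(z,t))\le N(20t)^d\le(40R2^Jt)^d,\qquad t>0 .
\end{equation}
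In particular,
\begin{equation}\label{eq:sparse2}
\#\big(X\cap Q(z,3\kappa2^{-l})\big)\le(2^{J-l}/8)^d,
\end{equation}
and so $Q(z,3\kappa2^{-J})$ contains no node.

Let $a$ be feasible, with columns $c^l$, and put $b_l=a_0+\dots+a_l$. Since $a_0=|c^0|\le1$, Lemma~\ref{lem:build} shows that
\[
b=a_0+\sum_{j\ge1}a_j\psi_{j,z}\in C\F .
\]
Let $\chi_0=1-\psi_{0,z}$ and $\chi_l=\psi_{l-1,z}-\psi_{l,z}$ for $1\le l\le J$. These functions have supports of bounded overlap, and their sum $1-\psi_{J,z}$ equals $1$ on $X$. The functions $\psi_{j,z}$ with $j>l$ vanish on the support of $\chi_l$. Hence $\zeta_l=b\chi_l/b_l$ satisfies $\|\partial^\nu\zeta_l\|_\infty\lesssim2^{l|\nu|}\le2^{J|\nu|}$; if $b_l=0$, then $b\chi_l=0$ and we take $\zeta_l=0$.

The set $Y_l=\{x\in X:\chi_l(x)\ne0\}$ has $O(2^{(J-l)d})$ points by \eqref{eq:sparse}. By Lemma~\ref{lem:build},
\[
F=\sum_{l=0}^J\zeta_l\sum_{j\ge J}c_j^lH_{j,Y_l}\in C\F .
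\]
On $X$ we have $F=\sum_l\zeta_l|c^l|=b$. Thus $f=b-F\in C\F$ vanishes on $X$.

Let $Q_l=Q(z,\kappa2^{-l})$ and $U=U_{J,X}$. Since $F=0$ outside $U$, we have $f\ge b_l$ on $Q_l\setminus U$. For $l\le J$, only the nodes counted in \eqref{eq:sparse2} contribute to $Q_l\cap U$, so
\[
|Q_l\cap U|\le(2^{J-l}/8)^d(4\kappa2^{-J})^d=4^{-d}|Q_l| .
\]
For $l\ge J$ this intersection is empty. Therefore the disjoint sets $Q_l\setminus(Q_{l+1}\cup U)$ have measure at least $|Q_l|/4$. It follows that $\|f\|_u\gtrsim\|a\|_u$, also for $u=\infty$. By \eqref{eq:radius}, $g_N\gtrsim D$.

\smallskip
\textit{Proof of} (ii).
The upper bound is Proposition~\ref{prop:op}. For $u=\infty$, Lemma~\ref{lem:simple} and (i) give $A_J+B_J\le2D\lesssim\gl$. Let $u<\infty$, and let $T$ be a linear algorithm with node set $X$, $\#X\le N$, and worst-case error $E$.

We use the following consequence of Jensen's inequality. If the sets $W_\nu$ are disjoint and the $\eps_\nu$ are independent random signs, then
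\begin{equation}\label{eq:signs}
\sum_\nu\|h_\nu\|_{L_u(W_\nu)}^u\le\mathbb E\Big\|\sum_\nu\eps_\nu h_\nu\Big\|_u^u .
\end{equation}
Let $W_{j,z}=Q(z,\kappa2^{-j})\setminus Q(z,\kappa2^{-j-1})$, so that $\psi_{j,z}=1$ on $W_{j,z}$. Put
\[
\tau_j(z)=|W_{j,z}|^{-1/u}\|T\psi_{j,z}\|_{L_u(W_{j,z})},\qquad
Z_j=\big\{z:\ \#(X\cap Q(z,2\kappa2^{-j}))<2^{(J-j)d}\big\}.
\]
By Markov's inequality, $1-|Z_j|\le N(4\kappa)^d2^{-Jd}\le1/2$. Call the level $j$ \emph{reproduced} if
\[
|\{z\in Z_j:\ \tau_j(z)\ge1/2\}|\ge1/4 .
\]
If $j$ is not reproduced, then $\tau_j<1/2$ on a set of measure at least $1/4$. No level $j\ge J$ is reproduced, because then $\psi_{j,z}$ vanishes on $X$ for $z\in Z_j$. Let $k\in[0,J]$ be the least integer such that no level $j\ge k$ is reproduced. We show that $A_k+B_k\lesssim E$.

First, we claim that
\begin{equation}\label{eq:Alow}
A_l\lesssim E,\qquad k\le l\le J .
\end{equation}
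Let $\ba$ compete in $A_l$. We may assume that it has finitely many non-zero entries. Let $z_m$ be distinct points of the grid of mesh $2^{-l}$. Lemma~\ref{lem:build}, with $\zeta_m=\psi_{l-1,z+z_m}$, shows that
\[
\sum_{m,j}\eps_j^ma_j^m\psi_{j,z+z_m}\in C\F
\]
for all $z$ and all signs. The sets $W_{j,z+z_m}$, $j\ge l$, are disjoint. Applying $\mathrm{Id}-T$ and then \eqref{eq:signs}, we get
\[
E^u\gtrsim\sum_{m,j}2^{-jd}(a_j^m)^u\,|1-\tau_j(z+z_m)|^u .
\]
Integration in $z$ gives \eqref{eq:Alow}.

If $k=0$, then $B_0\le2D\lesssim E$ by (i), and we are done. Otherwise the level $l=k-1$ is reproduced. Let $(a^m)$ compete in $B_l$, and let $z_m$ run through the grid of mesh $2^{-l}$. Fix $z$, and put
\[
\Gamma=\{m:\ z+z_m\in Z_l\},\qquad Y_m=X\cap Q(z+z_m,2\kappa2^{-l}),
\]
\[
F=\sum_{m\in\Gamma}\eps_m\psi_{l,z+z_m}\sum_{j\ge J}a_j^mH_{j,Y_m}.
\]
For $m\in\Gamma$ we have $\#Y_m<2^{(J-l)d}$. So Lemma~\ref{lem:build} and \eqref{eq:Alow} give $F\in C\F$ and $\|F\|_u\lesssim A_J\lesssim E$. Consequently $\|TF\|_u\lesssim E$. On the other hand, $F$ agrees on $X$ with $\sum_{m\in\Gamma}\eps_m|a^m|\psi_{l,z+z_m}$, and $T$ sees only the values on $X$. By linearity and \eqref{eq:signs},
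\[
E^u\gtrsim2^{-ld}\sum_m|a^m|^u\,\mathbf 1_{Z_l}(z+z_m)\,\tau_l(z+z_m)^u .
\]
Integrating in $z$, we obtain $B_l\lesssim E$. Finally, $B_k\le2^dB_l$ by Lemma~\ref{lem:simple}.
\end{proof}

\subsection{Recovery in the weakest metric}

Call $\phi_i$ \emph{normalized} if $\phi_i(t)$ is non-decreasing and $\phi_i(t)t^{-r_i}$ is non-increasing. This is no restriction. Indeed, $\inf_{0<s\le1}\phi_i(s)\max\{1,t/s\}^{r_i}$ is normalized, and using these majorants changes $\F$ by a factor of at most $2^R$. Put
\[
\eta_j=\min_i2^{(j-J)d/p_i}\phi_i(2^{-j}),\qquad \phi_\infty=\min_{i:\,p_i=\infty}\phi_i,
\]
where $\phi_\infty=\infty$ if all $p_i$ are finite.

\begin{theorem}\label{thm:weak}
Let $1\le u\le\min p_i$. Then $g_N\asymp\gl\asymp B_0$.

Suppose in addition that the majorants are normalized and that, whenever $r_i=d/p_i$, the function $\phi_i(t)t^{-\lambda_i}$ is non-increasing for some $\lambda_i<r_i$. Then
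\begin{equation}\label{eq:closed}
g_N\asymp\gl\asymp\min\Big\{1,\ \sum_{j\ge J}\eta_j,\ \inf_{K\ge J}\Big(\sum_{J\le j<K}\eta_j+\phi_\infty(2^{-K})\Big)\Big\},
\end{equation}
with constants that may also depend on the $\lambda_i$.
\end{theorem}

\begin{proof}
Let $(a^m)$ compete in $B_J$. By duality, choose $y_m\ge0$ of norm one in the normalized space $\ell_{u'}$ such that the column $c=2^{-Jd}\sum_my_ma^m$ has height $(2^{-Jd}\sum_m|a^m|^u)^{1/u}$. Then $|c|\le1$. For $p\ge u$, the triangle and H\"older inequalities give
\[
[c]_{p,r}(t)\le2^{-Jd}\sum_my_m[a^m]_{p,r}(t)\le2^{-Jd/p}[\ba]_{p,r}(t).
\]
So $c$ competes in $B_0$, and $B_J\le B_0$. The first assertion follows from
\[
\gl\lesssim A_J+B_J\le2B_0\le4D\lesssim g_N\le\gl .
\]

Let $S$ be the right side of \eqref{eq:closed}. A column competing in $B_0$ satisfies $a_j\le\eta_j$ and $\sum_{j\ge K}a_j\le\phi_\infty(2^{-K})$. Hence $B_0\le S$.

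For the converse, assume $S>0$ and define a column starting at $J$ by
\[
\tilde a_j=\min\Big\{\eta_j,\ \Big(S-\sum_{J\le l<j}\eta_l\Big)_+\Big\}.
\]
Then $|\tilde a|=S\le1$ and $\sum_{j\ge K}\tilde a_j\le\phi_\infty(2^{-K})$ for $K\ge J$. Choose $\eps>0$ so that $2\eps$ is smaller than all non-zero numbers among $d/p_i$ and $|r_i-d/p_i|$. Keep the index $j$ if $\tilde a_j\ge2^{-\eps|j-l|}\tilde a_l$ for all $l$, and let $a$ be obtained by replacing the other entries by zero. For any $j$, an index $l$ maximizing $2^{-\eps|j-l|}\tilde a_l$ is kept, by the triangle inequality. Therefore $|a|\gtrsim S$.

Fix $i$ and $t$. Since $\phi_i$ is normalized,
\begin{equation}\label{eq:terms}
2^{(J-j)d/p_i}\min\{1,2^jt\}^{r_i}a_j\le\min\{1,2^jt\}^{r_i}\phi_i(2^{-j})\le\phi_i(t).
\end{equation}
For $p_i=\infty$, this and the bound on the tails give $[a]_{\infty,r_i}(t)\le2\phi_i(t)$.

Let $p_i<\infty$. Any two kept entries satisfy $a_j\le2^{\eps|j-l|}a_l$. So, along the kept indices, the left side of \eqref{eq:terms} is geometrically monotone in the range $2^jt>1$. The same is true in the range $2^jt\le1$ if $r_i\ne d/p_i$. If $r_i=d/p_i$, it is at most $(2^jt)^{r_i-\lambda_i}\phi_i(t)$ in that range. In all cases its $\ell_{p_i}$-norm in $j$ is $O(\phi_i(t))$. Thus $a/C$ competes in $B_0$.
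\end{proof}

\begin{remark}
Let $u\le p<q$.

1) Take $\phi_1(t)=t^{d/p}$ in $L_p$ and $\phi_2(t)=t^{d/q}(\log(e/t))^{-\gamma}$ in $L_q$, with $r_1>d/p$ and $r_2>d/q$. These majorants are normalized up to constant factors, and $\eta_j\asymp\min\{N^{-1/p},N^{-1/q}j^{-\gamma}\}$. Formula \eqref{eq:closed} gives the orders
\[
N^{-((\gamma-1)/p+1/q)/\gamma}\quad(q<\infty,\ \gamma>1),\qquad
N^{-\gamma/(p(\gamma+1))}\quad(q=\infty,\ \gamma>0).
\]
Hence the sampling rates that follow from \cite[Proposition 3.3]{Ko} cannot be improved by any algorithm.

2) The first assertion also covers saturation, which is excluded in \cite{Ko}. Let $r_1=d/p$, $\phi_1(t)=t^{d/p}$ and $\phi_2(t)=t^\beta$, with $d/q<\beta<\min\{d/p,r_2\}$. Up to constants, the constraints in $B_0$ are
\[
\sum_ja_j^p\le2^{-Jd},\qquad a_j\le2^{-j\beta+(j-J)d/q}.
\]
The last bound is at least $2^{-Jd/p}$ for $\asymp J$ indices $j\ge J$ and decays geometrically afterwards. The order is therefore $N^{-1/p}(\log N)^{1-1/p}$, whereas for $r_1>d/p$ it is $N^{-1/p}\log N$.
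\end{remark}

\subsection{Power majorants in arbitrary metrics}

Let $\phi_i(t)=t^{\alpha_i}$ and $\xi_i=d/p_i$. Define
\[
\sigma(\xi)=\min_{0\le w\le1}\ \max_i\big(\alpha_i+w(\xi-\xi_i)\big),\qquad\xi\ge0 .
\]
This is the least concave function with slopes in $[0,1]$ such that $\sigma(\xi_i)\ge\alpha_i$ for all $i$. It is piecewise linear, it is constant for $\xi\ge\max\xi_i$, and $\sigma(0)=\max_i(\alpha_i-\xi_i)$. If $\sigma(0)>0$, it has a unique fixed point $\rho>0$, and its one-sided slopes at $\rho$ are less than $1$. In this subsection the constants may depend on the $\alpha_i$.

\begin{theorem}\label{thm:power}
Let $0\le\alpha_i<r_i$ and $1\le u\le\infty$. If $\sigma(0)\le0$, then $g_N\asymp\gl\asymp1$. Otherwise, as $N\to\infty$,
\[
g_N\asymp\gl\asymp
\begin{cases}
N^{-\sigma(d/u)/d},&d/u<\rho,\\
N^{-\rho/d}\log N,&d/u\ge\rho\text{ and $\sigma$ has a corner at }\rho,\\
N^{-\rho/d}(\log N)^{1/u},&d/u=\rho\text{ and $\sigma'(\rho)$ exists and is positive},\\
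N^{-\rho/d}&\text{in the remaining cases.}
\end{cases}
\]
\end{theorem}

For $\F^{\alpha,\beta}_{p,q}$ with $d/q<\beta<\alpha\le d/p$, the corners of $\sigma$ on $(0,\infty)$ are $(d/p,\alpha)$ and, if $q<\infty$, $(d/q,\beta)$. The fixed point is the number $\rho$ in \eqref{eq:rho}. Thus the theorem contains \eqref{eq:table} and all three cases of \cite[Theorem 6.1]{Ko}.

\begin{proof}
If $\sigma(0)\le0$, then $\eta_j\ge2^{-Jd}$ and $\phi_\infty\ge1$. By \eqref{eq:closed}, $B_0\asymp1$, so $1\lesssim g_N\le\gl\le1$ for every $u$.

Let $\sigma(0)>0$. Conditions with $\alpha_i=0$ do not affect $\sigma$ and follow, up to a constant, from $\|f\|_\infty\le1$. We discard them. Summing geometric series, we then see that a list is $C$-admissible as soon as
\begin{equation}\label{eq:rows}
\|\ba_j\|_{\ell_{p_i}}\lesssim2^{j(\xi_i-\alpha_i)}\qquad\text{for all }i,j .
\end{equation}

\textit{Upper bounds.} We use $\gl\lesssim B_J$. Let $\ba$ compete in $B_J$ and let $j\ge J\ge1$. A non-zero row $\ba_j$ has at most $2^{jd}$ entries. By H\"older's inequality, the function $\xi\mapsto\xi-j^{-1}\log_2\|\ba_j\|_{\ell_{d/\xi}}$ is concave with slopes in $[0,1]$. By \eqref{eq:row}, it is at least $\alpha_i$ at $\xi_i$. Hence
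\begin{equation}\label{eq:sigma}
\|\ba_j\|_{\ell_{d/\xi}}\le2^{j(\xi-\sigma(\xi))},\qquad\xi\ge0 .
\end{equation}
If $\xi=d/u<\rho$, then $\sigma(\xi)>\xi$ and
\[
B_J\le2^{-J\xi}\sum_{j\ge J}2^{j(\xi-\sigma(\xi))}\lesssim2^{-J\sigma(\xi)}.
\]
Let $d/u\ge\rho$. Using \eqref{eq:sigma} at $\xi=\rho$ and at $\xi=0$, we always have
\[
B_J\le\sum_{j\ge J}\min\{2^{-J\rho},2^{-j\sigma(0)}\}\lesssim J2^{-J\rho}.
\]
If $\sigma'(\rho)=0$, there is $\xi<\rho$ with $\sigma(\xi)=\rho$, and the bound in the stronger metric $L_{d/\xi}$ gives $B_J\lesssim2^{-J\rho}$.

If $\sigma'(\rho)=w\in(0,1)$, then $\rho<d$. Choose $\eps>0$ so that $\sigma$ is affine on $[\rho-\eps,\rho+\eps]\subset(0,d)$. Split the vector of heights $\sum_j\ba_j$ at $j=K$. Apply \eqref{eq:sigma} with $\xi=\rho+\eps$ to the first part and with $\xi=\rho-\eps$ to the second. The $m$th largest height is then at most a constant times
\[
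m^{-(\rho+\eps)/d}2^{K\eps(1-w)}+m^{-(\rho-\eps)/d}2^{-K\eps(1-w)} .
\]
With $2^{K(1-w)}\asymp m^{1/d}$ this is $O(m^{-\rho/d})$. Summation over $m\le2^{Jd}$ gives $B_J\lesssim2^{-J\rho}$ for $d/u>\rho$, and $B_J\lesssim2^{-J\rho}J^{1/u}$ for $d/u=\rho$.

\textit{Lower bounds.} We use $g_N\gtrsim D\gtrsim B_0$. Let $\xi=d/u$, and let $w\in[0,1]$ be the slope of a supporting line of $\sigma$ at $\xi$. Put $l=\lfloor wJ\rfloor$ and $\lambda=2^{-J(\sigma(\xi)-w\xi)}$. Since $\alpha_i\le\sigma(\xi)+w(\xi_i-\xi)$, we have $\lambda\lesssim2^{l\xi_i-J\alpha_i}$. Let $a$ have the single entry $\lambda$ in row $l$. Let $c^n$ have the single entry $\lambda$ in row $J$ for $l\le n\le J$, and let $c^n=0$ for $n<l$. By \eqref{eq:rows}, $a/C$ is feasible. Thus $D\gtrsim\lambda2^{-l\xi}\asymp2^{-J\sigma(\xi)}$.

Now let $w$ be the slope of a supporting line at $\rho$. Then
\begin{equation}\label{eq:support}
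\xi_i-\alpha_i\ge(1-w)(\xi_i-\rho).
\end{equation}
Consequently, a row $j$ with $O(2^{nd})$ non-zero entries, all of size $O(2^{-n\rho})$, satisfies \eqref{eq:rows} whenever $n=(1-w)j+O(1)$. Taking $n=J$ and $j=\lceil J/(1-w)\rceil$ gives $B_0\gtrsim2^{-J\rho}$. At a corner, $w$ ranges over an interval. We may then fill $\asymp J$ different rows in this way, and $B_0\gtrsim J2^{-J\rho}$.

Finally, let $d/u=\rho$ and $0<w<1$. Put $L=\lfloor wJ\rfloor$, $a_l=2^{-(J-l)\rho}$ for $l\le L$, and $a_l=0$ for $l>L$. By \eqref{eq:support}, $\xi_i-\alpha_i\ge-(1-w)\rho$. Also $J-l\ge(1-w)l$ for $l\le L$. So $a$ satisfies \eqref{eq:rows}. Let $c^l$ have the single entry $a_0+\dots+a_l$ in the row
\[
j_l=\Big\lceil\frac{J-\min\{l,L\}}{1-w}\Big\rceil\ge J .
\]
The rows $j_0,\dots,j_L$ are distinct. After the repetitions in the definition of $D$, the row $j_l$, $l\le L$, has $O(2^{(J-l)d})$ non-zero entries of size $O(2^{-(J-l)\rho})$. Hence $a/C$ is feasible, and $D^u\gtrsim\|a\|_u^u=(L+1)2^{-Jd}$.
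\end{proof}

\subsection{Comparison of linear and nonlinear recovery}

In this subsection the constants may depend on the class.

\begin{theorem}\label{thm:gap}
{\rm(i)} If $u\le\min p_i$ or $u\ge\max p_i$, then $g_N\asymp\gl$ for every class \eqref{eq:class}.

{\rm(ii)} Let $1\le p<u<q\le\infty$. There are a class \eqref{eq:class}, defined by one condition in $L_p$ and one in $L_q$, and a number $c>0$ such that $\gl\ge N^cg_N>0$ for infinitely many $N$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{thm:weak} and Lemma~\ref{lem:simple}, only the case $\max p_i\le u<\infty$ remains. Let $M$ be the supremum of the heights of the columns satisfying $[a]_{p_i,r_i}\le\phi_i$ for all $i$. Each fixed entry of such columns is bounded. So if $M=\infty$, there are such columns starting at $J$ of arbitrarily large height. Dividing by the height gives $B_0=1$, and both sampling numbers are of order $1$.

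Let $M<\infty$. We show that $\min\{A_k,B_k\}\lesssim D$ for each $k$. Given a list $\ba$, merge it into the column with entries $\|\ba_j\|_{\ell_u}$. This preserves $\|\cdot\|_u$ and does not increase $[\,\cdot\,]_{p_i,r_i}$, because $p_i\le u$. By Minkowski's inequality, the new height is at least $(\sum_m|a^m|^u)^{1/u}$. Merging almost extremal lists for $A_k$ and $B_k$, and scaling the first one down, we obtain:
\begin{itemize}
\item a column $c$ starting at $J$ with $2^{(J-k)d/p_i}[c]_{p_i,r_i}\le\phi_i$ for all $i$;
\item a column $a$ starting at $k$ with $[a]_{p_i,r_i}\le\phi_i$ for all $i$, hence $|a|\le M$, and
\[
\min\{A_k,B_k\}\lesssim\|a\|_u\le2^{-kd/u}|c| .
\]
\end{itemize}
We may assume $c\ne0$. Put $b_l=a_0+\dots+a_l$ and $c^l=(b_l/|c|)c$, so that $c^l=0$ for $l<k$. By H\"older's inequality and \eqref{eq:hardy},
\[
\sum_{l\ge k}2^{(k-l)d}(b_l/|c|)^{p_i}\lesssim\Big(\sum_{l\ge k}2^{(k-l)d}(b_l/|c|)^u\Big)^{p_i/u}\lesssim1 .
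\]
Thus $a/C$ is feasible, which proves $\min\{A_k,B_k\}\lesssim D$.

Now take the least $k$ with $A_k\le B_k$. It exists because $A_J\le B_J$. If $k=0$, then $A_0+B_0\le4D$. Otherwise,
\[
A_k+B_k\lesssim B_{k-1}=\min\{A_{k-1},B_{k-1}\}\lesssim D .
\]
Theorem~\ref{thm:main} completes the proof of (i).

\smallskip
(ii) Let $\xi_1=d/p$, $\xi_2=d/q$ and $\xi=d/u=(1-\theta)\xi_1+\theta\xi_2$. Fix $\gamma$ with $\xi_1<\gamma<\xi+\xi_1-\xi_2$. Then $w=(\gamma-\xi)/(\xi_1-\xi_2)$ lies in $(0,1)$. Let $\eps$ be the reciprocal of a large integer, let $r$ be a large integer, and put $J_\nu=(2r/\eps)^\nu$. We take $r_1=r_2=r$, $p_1=p$, $p_2=q$ and
\[
\phi_1(t)=\sum_{\mu\ge1}2^{-\gamma J_\mu}\min\{1,2^{(1+\eps)J_\mu}t\}^r,\qquad\phi_2(t)=t^\xi .
\]
Both majorants are normalized. Fix $\nu$, and let $J=J_\nu$, $N=(r2^J)^d$ and $E=2^{-((1-\theta)\gamma+\theta\xi)J}$.

We first show that $g_N\lesssim E$. Let $f\in\F$ vanish on $X_J$. By \eqref{eq:interp} and \eqref{eq:row},
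\[
\|f\|_{p_i}\lesssim\sum_{j\ge J}2^{(j-J)\xi_i}\phi_i(2^{-j}),\qquad i=1,2 .
\]
The terms of $\phi_1$ with $\mu<\nu$ add up to $O(2^Jt^r)$. If $r\ge\gamma+1$ and $(1+\eps)\xi_1<\gamma$, it follows that
\[
\|f\|_q\lesssim2^{-\xi J},\qquad
\|f\|_p\lesssim2^{(1-r)J}+2^{-\xi_1J}\sum_{\mu\ge\nu}2^{-(\gamma-(1+\eps)\xi_1)J_\mu}\lesssim2^{-(\gamma-\eps\xi_1)J}.
\]
Let $k=\lceil(\gamma+1)J/r\rceil$. Lemma~\ref{lem:local} gives $\|f-P_kf\|_p\lesssim\phi_1(2^{-k})\lesssim2^{-\gamma J}$, and \eqref{eq:proj} gives $\|f-P_kf\|_q\lesssim2^{-\xi J}$. By H\"older's inequality, $\|f-P_kf\|_u\lesssim E$. Also, by \eqref{eq:proj},
\[
\|P_kf\|_\infty\lesssim2^{k\xi_1}\|f\|_p\lesssim E,
\]
provided that $\xi_1(\eps+(\gamma+1)/r)\le\theta(\gamma-\xi)$. Thus $g_N\lesssim E$ by \eqref{eq:radius}.

For linear algorithms, put
\[
j_\pm=(1\pm\eps)J,\qquad
l_\pm=\Big\lfloor\frac{\gamma J-\xi j_\pm}{\xi_1-\xi_2}\Big\rfloor,\qquad
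\lambda_\pm=\min\{2^{l_\pm\xi_1-\gamma J},\,2^{l_\pm\xi_2-j_\pm\xi}\}.
\]
Since $l_\pm=(w+O(\eps))J+O(1)$, we have $\eps J\le l_\pm\le j_-$ for small $\eps$ and large $\nu$. In particular, $\lambda_\pm\le1$. The two terms defining $\lambda_\pm$ are comparable, and taking their weighted geometric mean gives
\[
\lambda_\pm2^{-l_\pm\xi}\asymp E\,2^{\mp\eps\theta\xi J}.
\]
Let $l_\pm\le j\le j_\pm$. Then $\phi_1(2^{-j})\ge2^{-\gamma J}$, and the majorants are normalized. So the list of $2^{(j-l_\pm)d}$ columns, each with the single entry $\lambda_\pm$ in row $j$, is admissible.

For $k\le j_-$, use the lower sign and $j=\max\{k,l_-\}$. This gives
\[
A_k\ge\lambda_-2^{-l_-\xi}\asymp E\,2^{\eps\theta\xi J}.
\]
For $j_-\le k\le J$, use the upper sign and $j=j_+$. Since $J-k\le j_+-l_+\le J$, the list splits into at most $2^{kd}$ groups of $2^{(J-k)d}$ equal columns. Therefore
\[
B_k\ge\lambda_+2^{(j_+-l_+-J)\xi}\asymp E\,2^{\eps(1-\theta)\xi J}.
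\]
By Theorem~\ref{thm:main}, $\gl\gtrsim E\,N^{\eps\min\{\theta,1-\theta\}/u}$. Finally, $g_N\gtrsim B_0>0$ because the majorants are positive and normalized. This proves (ii).
\end{proof}

\end{document}
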